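\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Na{\nabla}
\def\div{\mathrm{div}}
\def\Ric{\mathrm{Ric}}
\def\loc{\mathrm{loc}}
\def\mA{\mathcal{A}}

\begin{document}

\title{Monotonicity of the $p$-Green functions up to $p=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete $3$-manifold with non-negative scalar curvature and vanishing second homology, we prove a sharp second order monotonicity formula for $p$-Green functions in the range $1<p\le5$, and we show that it fails for every $p>5$. The level sets need not be compact, and no Ricci bound or smoothness is assumed. We also prove that such a manifold is $p$-parabolic for $3\le p\le 5$. Examples show that this is false for $p>7$, and that the minimal positive $p$-Green function need not tend to zero.
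\end{abstract}

\maketitle

\section{Introduction}

Monotone quantities on the level sets of a Green function were used by Colding \cite{Colding} to study non-negative Ricci curvature. In dimension three, Stern's combination of the Bochner and Gauss--Bonnet formulas \cite{Stern} makes such quantities available for scalar curvature. Munteanu--Wang \cite{MW21} found one for the Green function, and Agostiniani--Mazzieri--Oronzio \cite{AMO} used another to prove the positive mass theorem.

Chan--Chu--Lee--Tsang \cite{CCLT} considered the minimal positive $p$-Green function $G$ of a complete $3$-manifold with $R_M\ge0$ and $H_2(M,\mathbb Z)=0$. Assuming $1<p\le2$ and $G\to0$ at infinity, they proved that
\begin{equation}\label{old}
t^{-1}\int_{\{G=t\}}|\Na G|^2\,dA-4\pi\Big(\frac{3-p}{p-1}\Big)^2t
\end{equation}
is non-increasing. Under a Ricci lower bound they also showed that it is non-positive. Benatti--Fogagnolo--Mazzieri \cite[Appendix A]{BFM} extended the monotonicity to $2<p<3$. For proper potentials and $p<3$, related second order formulas appear in \cite{AMMO,HMT,XYZ,MY,BPP}. For $p=2$, Colding--Minicozzi \cite{CM} obtained the sign of \eqref{old} without a Ricci bound, though still under conditions at infinity (see \cite{Oronzio}). Decay of $G$ is also assumed in \cite{YanZhu}, while You--Zhang \cite{YouZhang} avoid it by working on bounded domains.

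In this paper we remove the conditions at infinity, and we find that the critical exponent for the second order formula is $5$ rather than the dimension. A $p$-Green function is a $p$-superharmonic solution of $-\Delta_pG=\delta_{x_0}$. As on $\R^3$, there are two regimes.
\begin{itemize}
\item If $1<p<3$, we assume that $M$ is $p$-nonparabolic and let $G$ be the minimal positive $p$-Green function.
\item If $p\ge3$, we let $G$ be any $p$-Green function that is bounded from above outside a neighborhood of $x_0$. These always exist (Remark \ref{exist}). For $p>3$ we normalize $G(x_0)=0$.
\end{itemize}
Let $I=G(M\setminus\{x_0\})$. Under the assumptions below, $I$ is $(0,\infty)$, $\R$ or $(-\infty,0)$ according as $p<3$, $p=3$ or $p>3$. Put $\Sigma_t=\{G=t\}\cap\{\Na G\ne0\}$ and
\[
c=\frac{3-p}{p-1},\quad \gamma=\frac{5-p}{4(p-1)},\quad
F(t)=\int_{\Sigma_t}|\Na G|^2\,dA,\quad B(t)=\int_{\Sigma_t}H|\Na G|\,dA,
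\]
where $H$ is the mean curvature with respect to $-\Na G/|\Na G|$. The function $B$ is defined almost everywhere, and we use its right-continuous representative. At the endpoint $p=5$, we replace $F$ by its continuous representative and interpret $B$ as $-2F'$. The existence of these representatives is part of the following theorem.

\begin{thm}\label{main}
Let $(M^3,g)$ be complete, connected and non-compact, with $R_M\ge0$ and $H_2(M,\mathbb Z)=0$. Let $1<p\le5$ and let $G$ be as above. Then $F$ is finite, positive and locally Lipschitz on $I$, $F'=cB$, and the following hold on $I$:
\begin{enumerate}
\item[\bf (a)] in the sense of distributions,
\[
B'\ge\gamma\,\frac{B^2}{F}-4\pi;
\]
\item[\bf (b)] $B^2\le16\pi F$;
\item[\bf (c)] if $p\ne3$, then $t^{-1}F(t)-4\pi c^2t$ is non-increasing.
\end{enumerate}
The equality cases are rigid:
\begin{enumerate}
\item[\bf (b')] if $B(t_0)=\sqrt{16\pi F(t_0)}$ for some $t_0\in I$, then $\{G>t_0\}$ is isometric to a Euclidean ball;
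\item[\bf (c')] if the quantity in {\bf (c)} takes the same value at $t_0<t_1$, then $\{G>t_0\}$ is isometric to a Euclidean ball. If also $p<3$, then $M$ is isometric to $\R^3$.
\end{enumerate}
\end{thm}

\begin{rem}
For $p<3$, {\bf (b)} gives $F'\le4c\sqrt{\pi F}\le4\pi c^2t+t^{-1}F$, so Theorem \ref{main} contains \cite[Theorem 1.1]{CCLT}. For $p=3$ we have $F\equiv1$, and the statement concerns $B$. In rotational symmetry the two sides of {\bf (a)} differ by $\frac12\int_{\Sigma_t}R_M$, so {\bf (a)} cannot be improved. Some topological assumption is needed: on the two-ended Schwarzschild manifold with $p=2$, one has $F(t)\sim8\pi t^2$ as $t\to0$.
\end{rem}

\begin{cor}\label{comp}
Under the assumptions of Theorem \ref{main}, if $p\ne3$ then
\[
F(t)\le4\pi c^2t^2\quad\text{for all }t\in I.
\]
Equality at one level $t_0$ has the consequences stated in {\bf (c')}. If $p<3$, then $\mathrm{Area}(\Sigma_t)\ge(4\pi c^2t^2)^{-1/c}$ for almost every $t>0$.
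\end{cor}

The division into two regimes is forced by the geometry.

\begin{thm}\label{parabolic}
A manifold as in Theorem \ref{main} is $p$-parabolic for $3\le p\le5$.
\end{thm}

The next result shows that the range in Theorem \ref{main} is optimal, and that decay of $G$ is a real restriction.

\begin{thm}\label{examples}
For each $p$ in the indicated range, there is a complete metric on $\R^3$ with $R_M\ge0$ and the following property.
\begin{enumerate}
\item[(i)] $p>5$: there is a $p$-Green function tending to $-\infty$ and without critical points for which {\bf (a)} fails.
\item[(ii)] $p>7$: the metric is $p$-nonparabolic, and {\bf (c)} fails for the minimal $p$-Green function, normalized by $G(x_0)=0$.
\item[(iii)] $2\le p<3$: the metric is $p$-nonparabolic, and the minimal positive $p$-Green function does not tend to zero at infinity.
\end{enumerate}
\end{thm}

We do not know whether {\bf (b)}, {\bf (c)} and Theorem \ref{parabolic} remain true for $5<p\le7$.

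The Gauss--Bonnet formula requires closed level sets, so we approximate $G$ on bounded domains. The difficulty is that part of $\int F\,dt$, which is the $3$-energy, may escape to infinity in the limit. Monotonicity does not survive such a loss. We first bound the $3$-energy. For $p<3$ this uses an exhaustion by $\mu$-bubbles; a similar exhaustion was used by Munteanu--Wang \cite{MW26} for $p=2$ and $R_M\ge1$. We then add a small multiple of the $3$-energy to the functional. This forces strong convergence, and it keeps the equation within the range where the Bochner term has the right sign.

Section 2 collects the preliminaries. Section 3 contains the estimates for the regularized equation. Theorems \ref{main} and \ref{parabolic} and Corollary \ref{comp} are proved in Section 4, and Theorem \ref{examples} in Section 5.

\section{Basic Setting}

In Sections 2--4, $M$ is as in Theorem \ref{main} and $1<p\le5$. For a function $v$ we write
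\[
w=|\Na v|,\qquad \nu=-\Na v/w,\qquad H=\div\,\nu .
\]
Integrals involving $\nu$ or $H$ are taken over $\{w>0\}$. Recall that $p$-harmonic functions are $C^{1,\alpha}_{\loc}$ \cite{Tolksdorf}, are smooth where $w>0$, and satisfy the comparison principle, the Harnack inequality and the Hopf lemma. The manifold is $p$-parabolic if there are compactly supported $0\le\eta_k\le1$, equal to $1$ on any given compact set for large $k$, with $\int|\Na\eta_k|^p\to0$. Equivalently, every bounded $p$-subsolution is constant; see \cite{Holopainen}.

\subsection{Condensers and Green functions}
Let $K$ be a smooth closed $3$-ball in a connected open set $W\subset M$, and let $T>0$. A smooth connected domain $\Omega$ with $K\subset\Omega\Subset W$ is \emph{admissible} if $M\setminus\Omega$ has no compact component. We only consider sets $W$ that are exhausted by admissible domains $\Omega_j$; this includes $W=M$.

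Let $\mA$ be the set of Lipschitz functions with compact support in $W$ that equal $T$ on $K$. Let $u_j\in\mA$ be $p$-harmonic in $\Omega_j\setminus K$ and zero outside $\Omega_j$. The $u_j$ increase to a function $u$, the \emph{potential} of $(K,W)$. By uniform convexity, every sequence minimizing $\int|\Na\varphi|^p$ in $\mA$ converges to $u$ in $W^{1,p}_{\loc}$, and its gradients converge in $L^p(M)$. When $W=M$, the potential is non-constant exactly when $M$ is $p$-nonparabolic. If $u$ is non-constant, the maximum principle for $u_j$ shows that $\{u\ge S\}$ is a compact subset of $W$ for $S$ close to $T$.

In the rest of this subsection we assume that $M$ is $p$-parabolic when $p\ge3$. This is automatic by Theorem \ref{parabolic}, whose proof uses no Green function. For every precompact open neighborhood $U$ of $x_0$ we have
\begin{equation}\label{sup}
\sup_{M\setminus U}G=\max_{\partial U}G .
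\end{equation}
For $p<3$ this holds because $G$ is the increasing limit of the Dirichlet Green functions $G_j$ of $\Omega_j$. For $p\ge3$ it holds because $(G-\max_{\partial U}G)_+$, extended by zero to $U$, is a bounded subsolution. Parabolicity also shows that $\inf G=-\infty$ and that each set $\{G>a\}$ is connected. For $p>3$, $G$ is continuous at $x_0$, and \eqref{sup} gives $G\le0$.

Let $\mu(r)=c^{-1}(4\pi)^{-\frac1{p-1}}r^{-c}$ for $p\ne3$, and $\mu(r)=-(4\pi)^{-1/2}\log r$ for $p=3$.

\begin{lma}\label{pole}
As $r=d(x_0,\cdot)\to0$, we have $G/\mu(r)\to1$ and $|\Na^i(G-\mu(r))|=o(r^{-c-i})$ for $i=1,2$.
\end{lma}

\begin{proof}
For $p\le3$ this is \cite[Theorem 2.4]{MRS}. For $p>3$ we adapt the blow-up argument of \cite{KV}; it uses only $G\le G(x_0)=0$. Put $v=-G$, $k=-c$ and $m=\min_{\partial B_r}v$. Testing the equation gives $\int_{B_r}|\Na(m-v)_+|^p=m$. Morrey's inequality then gives $m\le Cr^k$, so $v\le Cr^k$ by the Harnack inequality.

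Hence the functions $\lambda^{-k}v(\exp_{x_0}\lambda x)$ subconverge in $C^1_{\loc}(\R^3\setminus\{0\})$ as $\lambda\to0$. Any limit $v_\infty$ is $p$-harmonic, has unit flux, and satisfies $0\le v_\infty\le C|x|^k$. By comparison, $r^{-k}\max_{|x|=r}v_\infty$ is non-decreasing and $r^{-k}\min_{|x|=r}v_\infty$ is non-increasing. A blow-down limit of $v_\infty$ touches a positive multiple of $|x|^k$ from below. Since $\Na|x|^k\neq0$, it equals that multiple by the strong maximum principle. So the two monotone functions have the same limit at infinity, and are therefore equal and constant. The flux gives $v_\infty=-\mu(|x|)$. As $\Na v_\infty\ne0$, the convergence is smooth.
\end{proof}

\begin{lma}\label{trunc}
Let $b\in I$ be close to $\sup I$. Let $a=0$ if $p<3$, and let $a<b$ be arbitrary if $p\ge3$. Put $K=\{G\ge b\}$, $W=\{G>a\}$ and $T=b-a$. Then $u=\min\{(G-a)_+,T\}$ is the potential of $(K,W)$.
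\end{lma}

\begin{proof}
By Lemma \ref{pole} and \eqref{sup}, $K$ is a smooth ball. If $\Omega\Subset W$ contains $K$, then the compact components of $M\setminus\Omega$ lie in $W$ by the minimum principle. So $W$ has an admissible exhaustion. If $p<3$, comparison gives $G_j\le u_j\le G$ outside $K$, and the claim follows.

Let $p\ge3$. Testing the equation with $\eta_k^pu$ gives
\[
T=\int\eta_k^p|\Na u|^p+p\int\eta_k^{p-1}u|\Na u|^{p-2}\langle\Na u,\Na\eta_k\rangle .
\]
By H\"older's inequality and $k\to\infty$, we get $\int|\Na u|^p=T$. Testing with $\varphi\in\mA$ gives $T\le\|\Na u\|_p^{p-1}\|\Na\varphi\|_p$, so $\int|\Na\varphi|^p\ge T$. Thus $\eta_k\frac{T}{T-1/k}(u-\frac1k)_+$ is a minimizing sequence in $\mA$, and it converges to $u$.
\end{proof}

\begin{rem}\label{exist}
For $p\ge3$, let $m_j(r)=\max_{\partial B_r}G_j$ for small $r$. The set $\{G_j\ge m_j(r)\}$ joins $x_0$ to $\partial B_r$, so its $p$-capacity in $B_{2r}$ is bounded below, as $p>2$. Since $G_j$ has unit flux, $m_j(r)-m_j(2r)\le C(r)$. By the Harnack inequality, $G_j-m_j(r_0)$ subconverges to a $p$-Green function that is non-positive outside $B_{r_0}$.
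\end{rem}

\subsection{Regularized equation}
Let $\Omega$ be admissible, $\e\in[0,1]$ and $\delta\in(0,1]$. The \emph{regularized solution} $v=v_{\Omega,\e,\delta}\in\mA$ is the minimizer of
\begin{equation}\label{J}
\int_{\Omega\setminus K}(w^2+\delta)^{p/2}+\e(w^2+\delta)^{3/2}
\end{equation}
among functions equal to $T$ on $K$ and to $0$ outside $\Omega$. Its equation has the form $\div(\phi(w)\nu)=0$. Where $w>0$, this reads
\begin{equation}\label{H}
H=-\theta\,\partial_\nu\log w,\qquad\theta=\frac{w\phi'(w)}{\phi(w)} .
\end{equation}
Here $\theta$ is a convex combination of $1+(p-2)\frac{w^2}{w^2+\delta}$ and $1+\frac{w^2}{w^2+\delta}$. Thus $\min\{1,p-1\}\le\theta\le\max\{2,p-1\}$. We put
\[
\gamma_v=\frac1\theta-\frac14 .
\]
Then $\gamma_v\ge0$, and $\gamma_v\ge\gamma_0(p)>0$ if $p<5$. A $p$-harmonic function satisfies \eqref{H} with $\theta=p-1$, for which $\gamma_v=\gamma$.

We use the following regularity results.
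\begin{itemize}
\item The function $v$ is smooth on $\overline{\Omega\setminus K}$. If $\e=0$ and $\delta\to0$, it converges in $C^1(\overline{\Omega\setminus K})$ to the $p$-harmonic solution (\cite{Lieberman88} and Schauder theory).
\item The interior $C^{1,\alpha}$ estimates for $v$ are uniform in $\Omega,\e,\delta$, because $\theta$ lies between fixed positive constants \cite[Theorem 1.7]{Lieberman91}.
\end{itemize}
Consequently, suppose that $\Omega_k$ exhausts $W$, that $\e_k,\delta_k\to0$, and that $v_k\to u$ in $L^p_{\loc}$. Then $v_k\to u$ in $C^1_{\loc}(W\setminus K)$. On $\{\Na u\ne0\}\cap(W\setminus K)$ the convergence is smooth and $\gamma_{v_k}\to\gamma$.

\begin{lma}\label{euler}
For every regular value $t\in(0,T)$ of $v$, we have $\chi(\{v=t\})\le2$.
\end{lma}

\begin{proof}
By the maximum principle, $D=\{v\ge t\}$ is connected and every component of $M\setminus D$ meets $M\setminus\Omega$. So these components are unbounded, and $H_3(M,D;\mathbb Q)=0$. Hence $H_2(D;\mathbb Q)$ injects into $H_2(M;\mathbb Q)=0$. Therefore $\chi(\partial D)=2\chi(D)=2-2b_1(D)\le2$.
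\end{proof}

\subsection{A good exhaustion}
The next lemma uses no curvature assumption.

\begin{lma}\label{exhaustion}
$M$ has an admissible exhaustion with $\int_{\partial\Omega_j}H_-^2\le1$, where $H_-$ is the negative part of the mean curvature with respect to the outward normal.
\end{lma}

\begin{proof}
Let $Q\supset K$ be a smooth compact connected domain. Choose a smooth compactly supported $h\ge0$ that exceeds the mean curvature of $\partial Q$. By completeness there is a smooth proper $d\ge0$ with $|\Na d|\le1$ that vanishes near $Q\cup\mathrm{supp}\,h$. For a large regular value $L$ of $d$, put $\tilde g=(1-d/L)^{-2}g$ on $\{d<L\}$. Mean curvatures are related by
\[
\tilde H=(1-d/L)H+2L^{-1}\partial_\nu d .
\]
In particular, $\{d=s\}$ has $\tilde H>0$ for $s<L$ close to $L$.

Minimize $\mathrm{Area}_{\tilde g}(\partial E)-\int_Eh$ over $Q\subset E\subset\{d\le s\}$. Both boundaries are strict barriers. By the existence theory for $\mu$-bubbles \cite{Gromov,Zhu}, there is a minimizer whose boundary is smooth, avoids the barriers, and has $\tilde H=h\ge0$. Thus $H_-\le2L^{-1}(1-d/L)^{-1}$. Comparing $E$ with $Q$ gives
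\[
\int_{\partial E}H_-^2\le\frac4{L^2}\mathrm{Area}_{\tilde g}(\partial E)\le\frac4{L^2}\Big(\mathrm{Area}(\partial Q)+\int h\Big),
\]
which is at most $1$ for large $L$. Take the component of $E$ containing $Q$, and fill in the bounded components of its complement.
\end{proof}

\section{Monotonicity from the regularized equation}

\subsection{Integral inequalities}
Let $v$ satisfy \eqref{H}, and put
\[
X=\Na w-\Delta v\,\frac{\Na v}{w}=\Na^\top w-Hw\,\nu ,
\]
where $\Na^\top$ is the gradient along the level sets. Let $A$ be their second fundamental form and $K_\Sigma$ their Gauss curvature. Use the Bochner formula together with
\[
|\Na^2v|^2=w^2|A|^2+2|\Na^\top w|^2+(\partial_\nu w)^2,\qquad\Delta v=-Hw-\partial_\nu w ,
\]
and then the Gauss equation. As in \cite{Stern,AMMO}, this gives, on $\{w>0\}$,
\begin{equation}\label{bochner}
\begin{split}
w^{-1}\div X&=|\Na^\top\log w|^2+|A|^2+\Ric(\nu,\nu)+(\theta^{-1}-1)H^2\\
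&=|\Na^\top\log w|^2+\tfrac12|\mathring A|^2+\tfrac12R_M-K_\Sigma+\gamma_vH^2 .
\end{split}
\end{equation}
Since $2\gamma-c=\frac12$, we also have
\begin{equation}\label{first}
\div(w^2\nu)=(1-2\theta^{-1})Hw^2=-\big(c+2(\gamma_v-\gamma)\big)Hw^2 .
\end{equation}
For a regularized solution, the field $w^2\nu=-w\Na v$ is Lipschitz on $\overline{\Omega\setminus K}$. Volume integrals involving $v$ below are taken over $\Omega\setminus K$.

\begin{lma}\label{key}
Let $v$ be a regularized solution, and let $\psi\ge0$ be smooth on $[0,T]$ with $\psi(T)=0$. Then
\begin{equation}\label{star}
\int\psi(v)\gamma_vH^2w\le4\pi\int_0^T\psi-\int\psi'(v)Hw^2-\psi(0)\int_{\partial\Omega}Hw .
\end{equation}
If $p>3$ and $\psi=\xi^2$ with $\xi$ smooth and $\xi(0)=\xi(T)=0$, then
\begin{equation}\label{concave}
\int\psi''(v)w^3\le4\pi|c|\int_0^T\psi+\frac4{|c|}\int\xi'(v)^2(\gamma_v-\gamma)w^3 .
\end{equation}
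\end{lma}

\begin{proof}
We cut off the critical set as in \cite{AMO}. Let $f_\tau$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[\tau,\infty)$. By \eqref{H},
\[
\langle\Na w,X\rangle=|\Na^\top w|^2+\theta^{-1}H^2w^2\ge0 .
\]
Hence $f_\tau(w)\,\div X\le\div(f_\tau(w)X)$. Moreover $\theta\le2$ when $w$ is small, and $|A|^2\ge H^2/2$. So the first line of \eqref{bochner} shows that $\div X$ is bounded below on $\{w>0\}$. The field $X$ is bounded, $\langle X,\Na v\rangle=Hw^2$, and $\langle X,\nu\rangle=-Hw$. Integrating by parts and applying Fatou's lemma as $\tau\to0$, we get
\[
\int\psi(v)\,\div X\le-\int\psi'(v)Hw^2-\psi(0)\int_{\partial\Omega}Hw .
\]
Now \eqref{star} follows from the co-area formula, Sard's theorem, \eqref{bochner}, Gauss--Bonnet and Lemma \ref{euler}.

If $p>3$, then $c<0$ and $0\le\gamma_v-\gamma\le\gamma_v$. Multiplying \eqref{first} by $\psi'(v)$ and integrating gives
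\[
|c|\int\psi'(v)Hw^2=\int\psi''(v)w^3+2\int\psi'(v)(\gamma_v-\gamma)Hw^2 .
\]
Insert this in \eqref{star}, and use $2|c|^{-1}|\psi'H|w^2\le\psi H^2w+4c^{-2}\xi'^2w^3$. This gives \eqref{concave}.
\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{apriori}
Let $u$ be a non-constant potential of $(K,W)$, and let $0<S<T$. Assume that either
\begin{enumerate}
\item[(i)] $1<p<5$ and $W=M$, or
\item[(ii)] $3\le p\le5$.
\end{enumerate}
Then there is a minimizing sequence $v_j\in\mA$, converging to $u$ locally uniformly in $W$, such that $\int_{\{v_j<S\}}|\Na v_j|^3$ is bounded. In particular $\int_{\{u<S\}}|\Na u|^3<\infty$. In case {\rm (i)}, the function $u$ also satisfies $\int_{\{u<S\}}H^2w<\infty$.
\end{prop}

\begin{proof}
Take an admissible exhaustion, given by Lemma \ref{exhaustion} in case (i). Let $v_j=v_{\Omega_j,0,\delta_j}$. We choose $\delta_j\to0$ so small that $v_j-u_j$ is at most $1/j$ in $C^1(\overline{\Omega_j\setminus K})$ and in $W^{1,p}$, and that $\delta_j\int|\Na v_j|\le1$.

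We may assume that $S$ is close to $T$. Fix $S<S_1<S_2<T$. Since $u_1-1/j\le v_j\le u+1/j$, the sets $\{S\le v_j\le S_2\}$ lie in a fixed compact subset of $W\setminus K$ for large $j$. Hence
\begin{equation}\label{local}
\int_{\{S\le v_j\le S_2\}}|\Na v_j|^3\le C .
\end{equation}
Write $v=v_j$. The constants below do not depend on $j$.

\medskip\noindent{\bf Case (i).} Let $\mathcal D=\int_{\{v<S_1\}}H^2w$. Let $N<\infty$ be the supremum of $\int_{\{v=t\}}w^2$ over the regular values $t\in[0,S_1]$, where $\{v=0\}$ means $\partial\Omega_j$. Apply \eqref{star} with $\psi=\xi^2$, where $\xi=1$ on $[0,S_1]$ and $\xi=0$ on $[S_2,T]$. We absorb the term containing $\psi'$ by Cauchy--Schwarz and \eqref{local}. The boundary term is at most $\sqrt N$ by Lemma \ref{exhaustion}. Thus
\[
\mathcal D\le C+C\sqrt N .
\]
By \eqref{local}, some regular level in $[S,S_1]$ has $\int w^2\le C$. Integrating \eqref{first} from that level gives
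\[
N\le C+C\int_{\{v<S_1\}}|H|w^2\le C+C\sqrt{\mathcal DN},
\]
so $N\le C+C\mathcal D$. Therefore $N$ and $\mathcal D$ are bounded, and $\int_{\{v<S\}}w^3\le TN$.

\medskip\noindent{\bf Case (ii).} For $p=3$ there is nothing to prove. For $p>3$ and $\e=0$ we have $(\gamma_v-\gamma)w^3\le\delta_jw$. Apply \eqref{concave} with $\xi(t)=t$ on $[0,S]$ and $\xi=0$ on $[S_2,T]$. Together with \eqref{local}, this gives $2\int_{\{v<S\}}w^3\le C$.

\medskip
The assertions about $u$ follow from Fatou's lemma.
\end{proof}

\subsection{Convergence of the $3$-energy}

\begin{prop}\label{strong}
Let $u$, $K$, $W$ and $T$ be as in Lemma \ref{trunc}. There are an admissible exhaustion $\Omega_k$ of $W$ and $\e_k,\delta_k\to0$ such that $v_k=v_{\Omega_k,\e_k,\delta_k}$ satisfies $v_k\to u$ in $W^{1,p}_{\loc}$ and $\Na v_k\to\Na u$ in $L^3(M)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{apriori} to the potential obtained by increasing $b$ slightly, with $S=T$. Call the resulting sequence $\tilde v_j$. Choose $\lambda_j\ge1$ with $\lambda_j\to1$ and $\lambda_j\tilde v_j\ge T$ on $K$. The functions $\min\{\lambda_j\tilde v_j,T\}$ belong to $\mA$ and converge pointwise to $u$. Their gradients are bounded in $L^p\cap L^3$. By Mazur's lemma, there are convex combinations $\varphi_k\in\mA$ with
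\[
\Na\varphi_k\to\Na u\quad\text{in }L^p(M)\cap L^3(M).
\]

Put $e_k=\int|\Na\varphi_k|^p-\int|\Na u|^p\ge0$ and $\e_k=\sqrt{e_k}+1/k$. Choose $\Omega_k\supset\mathrm{supp}\,\varphi_k$, and compare $v_k$ with $\varphi_k$ in \eqref{J}. If $\delta_k$ is small enough, then
\[
\int|\Na v_k|^p+\e_k\int|\Na v_k|^3\le\int|\Na u|^p+e_k+\e_k\int|\Na\varphi_k|^3+\e_k^2 .
\]
So $v_k$ is a minimizing sequence, and $v_k\to u$. Since $v_k\in\mA$, we also have $\int|\Na v_k|^p\ge\int|\Na u|^p$. Cancelling these terms and dividing by $\e_k$ gives
\[
\limsup_{k\to\infty}\int|\Na v_k|^3\le\int|\Na u|^3 .
\]
The uniform convexity of $L^3$ completes the proof.
\end{proof}

\section{Proof of Main Theorems}

We first record a divergence formula for non-compact level sets. Let $u$ be a potential with $W=M$, or a potential as in Lemma \ref{trunc}. Let $U=\{t_1<u<t_2\}$ with $0<t_1<t_2<T$. Let $q\ge0$ be locally Lipschitz and vanish near $0$. Suppose that $q(w)$ and
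\[
\div(q(w)\nu)=\Big(q(w)-\frac{wq'(w)}{p-1}\Big)H
\]
are integrable on $U$. Then
\begin{equation}\label{flux}
\int_{\{u=t_1\}}q(w)=\int_{\{u=t_2\}}q(w)+\int_U\div(q(w)\nu).
\end{equation}
Indeed, $u$ and its level sets are smooth on the support of $q(w)$. So we may apply the divergence theorem to $\eta_Lq(w)\nu$, where the compactly supported cutoffs $\eta_L$ increase to $1$ and satisfy $|\Na\eta_L|\le1/L$. Then let $L\to\infty$. If $W=M$, the formula also holds for $t_1=0$, with zero on the left, because $u>0$.

\begin{proof}[Proof of Theorem \ref{parabolic}]
Suppose not. Let $u$ be the non-constant potential of $(K,M)$ for a small ball $K$, and fix $\inf u<S<T$. It suffices to show that $w=0$ on $\{u<S\}$, since this is impossible on a connected manifold.

Let $3\le p<5$. By Proposition \ref{apriori}, $Hw^2$ is integrable on $\{u<S\}$. For $\tau<1$, put
\[
f_\tau(s)=\min\Big\{1,\frac{\log_+(s/\tau)}{\log(1/\tau)}\Big\},\qquad q(s)=s^{p-1}f_\tau(s)\le s^p/\tau .
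\]
We have $w^{p-1}\le w^2$ where $w\le1$. So for $t<S$, \eqref{flux} gives
\[
\int_{\{u=t\}}w^{p-1}f_\tau(w)\le\frac1{\log(1/\tau)}\int_{\{u<S\}}|H|w^2 .
\]
Letting $\tau\to0$, we get $w=0$ on $\{u=t\}$.

Let $p=5$. By Proposition \ref{apriori}, $w^4\le w^3+w^5$ is integrable on $\{u<S\}$. Testing the equation with $\eta_L(S-u)_+$ gives
\[
\int_{\{u<S\}}\eta_Lw^5\le\frac SL\int_{\{u<S\}}w^4\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We divide the argument into four steps.

\medskip\noindent{\bf Step 1.} Proof of {\bf (a)} for $p<5$.

Let $u$ and $v_k$ be as in Proposition \ref{strong}, and let $0\le\psi\in C_c^\infty(0,T)$. Apply \eqref{star} to the square of a cutoff function that equals $1$ on $\mathrm{supp}\,\psi$. By Cauchy--Schwarz, the integral of $H_k^2w_k$ over $\{v_k\in\mathrm{supp}\,\psi\}$ is bounded. The functions $H_kw_k^{1/2}$, restricted to these sets, converge pointwise on $\{\psi'(u)w\ne0\}$, and hence weakly in $L^2$ there. By Proposition \ref{strong}, $\psi'(v_k)w_k^{3/2}\to\psi'(u)w^{3/2}$ strongly in $L^2(M)$. So we can pass to the limit in \eqref{star}, using Fatou's lemma on the left:
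\[
\gamma\int\psi(u)H^2w\le4\pi\int\psi-\int\psi'(u)Hw^2 .
\]
Since $a$ and $b$ are arbitrary, the functions $w^3$, $H^2w$ and $Hw^2$ associated with $G$ are integrable on $\{G\in J\}$ for every compact $J\subset I$. By the co-area formula,
\begin{equation}\label{Bprime}
B'\ge\gamma\int_{\Sigma_t}H^2-4\pi .
\end{equation}

Next apply \eqref{flux} with $q(s)=s^2\zeta(s/\tau)\le s^3/\tau$. Here $\zeta$ is smooth and non-decreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Let $\tau\to0$, using monotone convergence on the level sets and dominated convergence in between. We obtain
\[
F(t_2)-F(t_1)=c\int_{t_1}^{t_2}B\,dt\qquad\text{for all }t_1<t_2\text{ in }I .
\]
In particular $F$ is finite everywhere. If $p<3$, Proposition \ref{apriori} allows $t_1=0$, so
\begin{equation}\label{zero}
F(t)=c\int_{\{G<t\}}Hw^2\to0\quad\text{as }t\to0 .
\end{equation}
Apply the Hopf lemma in a small ball in $\{G>t\}$ that touches $\{G=t\}$. It gives a point of $\{G=t\}$ where $\Na G\ne0$, so $F(t)>0$. Now {\bf (a)} follows from \eqref{Bprime} and $B^2\le F\int_{\Sigma_t}H^2$.

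\medskip\noindent{\bf Step 2.} Proof of {\bf (a)} for $p=5$.

Here $\gamma=0$ and $c=-\frac12$. By Proposition \ref{strong} we have $\int\gamma_{v_k}w_k^3\to0$. So \eqref{concave} gives $\int\psi''F\le2\pi\int\psi$ for $\psi=\xi^2$ with $\xi\in C_c^\infty(I)$. By approximation, this holds for all $0\le\psi\in C_c^\infty(I)$. Thus $F''\le2\pi$, which is {\bf (a)}, and $F$ has a continuous representative. It is positive, because a neighborhood of the point given by the Hopf lemma contributes a definite amount to all nearby levels.

\medskip\noindent{\bf Step 3.} Proof of {\bf (b)} and {\bf (c)}.

By {\bf (a)}, $B+4\pi t$ is non-decreasing. So $B$ has locally bounded variation and $F$ is locally Lipschitz. Put
\[
\rho=\sqrt{F/4\pi},\qquad\beta=B/\sqrt{16\pi F}.
\]
Since $2\gamma-c=\frac12$, the relations $F'=cB$ and {\bf (a)} become
\begin{equation}\label{ode}
\rho'=c\beta,\qquad2\rho\,\beta'\ge\beta^2-1 .
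\end{equation}
It follows that both functions $(\beta\mp1)\exp\big(-\int^t\frac{\beta\pm1}{2\rho}\big)$ are non-decreasing. Also $\beta\to1$ at the pole, by Lemma \ref{pole}.

Suppose that $\beta(t_0)>1$. Then $\beta>1$ for $t>t_0$, so $\beta$ is increasing there. This contradicts the limit at the pole.

Suppose that $\beta(t_0)<-1$. In the same way, $\beta\le\beta(t_0)$ for $t<t_0$. If $p<3$, then $\rho\ge\rho(t_0)$ on $(0,t_0)$, contradicting \eqref{zero}. If $p\ge3$, then $\rho\le\rho(t_0)$ on $(-\infty,t_0)$, so $\beta'\ge C^{-1}\beta^2$ there. This forces $\beta$ to reach $-\infty$ at a finite value of $t$, which is impossible. This proves {\bf (b)}.

For $p\ne3$ we have $c/t>0$ on $I$, and
\begin{equation}\label{derivative}
\frac d{dt}\Big(\frac Ft-4\pi c^2t\Big)=-4\pi\Big(c-\frac\rho t\Big)^2-\frac{8\pi c\rho}t(1-\beta)\le0 .
\end{equation}
This proves {\bf (c)}.

\medskip\noindent{\bf Step 4.} Rigidity.

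Suppose that $\beta(t_0)=1$. By Step 3, $\beta=1$ for all $t\ge t_0$, so equality holds in {\bf (a)} for $t>t_0$. Call $t\in I$ \emph{good} if $\{G\ge t\}$ is compact and contains no critical point. By Lemma \ref{pole} and \eqref{sup}, the good values form an open interval $(t_*,\sup I)$. The corresponding level sets are spheres, and \eqref{bochner} gives
\begin{equation}\label{exact}
B'=-4\pi+\int_{\Sigma_t}|\Na^\top\log w|^2+\tfrac12|\mathring A|^2+\tfrac12R_M+\gamma H^2 .
\end{equation}

Let $t'=\max\{t_0,t_*\}$. On $\{G>t'\}$ we obtain $\Na^\top w=0$, $\mathring A=0$ and $R_M=0$. So $w$ is a function of $G$, and by \eqref{H} so is $H$. The level sets are therefore umbilic distance spheres about $x_0$ with constant mean curvature. Thus the metric is rotationally symmetric, scalar flat and smooth at $x_0$, hence flat. It follows that $G=\mu(r)+\text{const}$ there. The radius of $\{G>t'\}$ is finite: for $p\ge3$ because $\mu\to-\infty$, and for $p<3$ because $F(t')>0$.

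By completeness, the closure of $\{G>t'\}$ is compact, and $w$ is bounded below on it. So $G<t'$ just outside it, and \eqref{sup} shows that $t'$ is good. Hence $t'=t_0$, which proves {\bf (b')}.

In the situation of {\bf (c')}, \eqref{derivative} gives $\beta(t_0)=1$ and $\rho(t_0)=ct_0$. If $p<3$, then $\rho(0+)=0$ and $\rho'\le c$ force $\beta=1$ on $(0,t_0)$. So every set $\{G>t\}$ is a Euclidean ball about $x_0$, and $M$ is isometric to $\R^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
We have $\rho\to0$ as $t\to0$, by \eqref{zero} if $p<3$ and by Lemma \ref{pole} if $p>3$. So \eqref{ode} and {\bf (b)} give $\rho\le ct$. Equality at $t_0$ forces $\beta=1$ between $0$ and $t_0$, and {\bf (b')} applies.

Let $p<3$. Test the equation of $G$ with $\Psi(u_j)$, where $\Psi\in C^1$ and $\Psi(0)=0$. In the limit, $\int\Psi'(u)|\Na u|^p=\Psi(T)$. Hence $\int_{\Sigma_t}|\Na G|^{p-1}=1$ for almost every $t$. H\"older's inequality then gives $\mathrm{Area}(\Sigma_t)\ge F(t)^{-1/c}$.
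\end{proof}

\section{Some Examples}

\begin{proof}[Proof of Theorem \ref{examples} (i)]
Let $\bar g=dr^2+\phi(r)^2g_{\mathbb S^2}$ be the metric on $\R^3$ with scalar curvature $\bar R=\tau(r-1)^2\zeta(r)$. Here $\tau>0$ is small, and $\zeta\ge0$ is supported in $(\frac12,2)$ and equals $1$ near $r=1$. Then $\phi$ grows linearly, so the radial $p$-Green function $G$ tends to $-\infty$. For any $\sigma$ supported near $\{r=1\}$, the same function $G$ is a $p$-Green function of
\[
g=e^{\frac{4\sigma}{p-1}}dr^2+e^{2\sigma}\phi^2g_{\mathbb S^2},
\]
because the flux density $|\Na G|^{p-1}dA$ is unchanged.

The scalar curvature of $g$ is $-4e^{-4\sigma/(p-1)}\sigma_{rr}$ plus a smooth expression in $r$, $\sigma$, $\sigma_r$ and the tangential derivatives of $\sigma$. Let $\zeta_1(r)$ be a cutoff that equals $1$ near $r=1$ and is supported in $\{\zeta=1\}$. Take
\[
\sigma=\zeta_1(r)\big(\e\varphi_1(r-1)+\varphi_2(r-1)^2+\varphi_3(r-1)^3\big),
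\]
with $\varphi_1$ a fixed non-constant smooth function on $\mathbb S^2$. We can solve successively for $\varphi_2$ and $\varphi_3$ so that $R_M=\partial_rR_M=0$ on $\{r=1\}$. These functions are $O(\e)$ in every $C^k$ norm. Hence $|R_M-\bar R|\le C\e(r-1)^2$ on the support of $\zeta_1$, and $R_M\ge0$ for small $\e$.

On the umbilic level set $\{r=1\}$, $w$ is constant, $R_M=0$, and $H$ is not constant. Since $\gamma<0$, the identity \eqref{exact} gives
\[
B'=\gamma\int H^2-4\pi<\gamma B^2/F-4\pi .\qedhere
\]
\end{proof}

The other two examples use the warped metrics behind the drawstrings of Kazaras--Xu \cite{KX}. Let $\hat g_z$ be a family of metrics on a surface, with Gauss curvature $\hat K$. The metric
\begin{equation}\label{ansatz}
g=\Lambda^2e^{2f}dz^2+e^{-2f}\hat g_z
\end{equation}
satisfies
\begin{equation}\label{scalar}
R_M\ge2e^{2f}\big(\hat K-|\hat\Na f|^2\big)-C\Lambda^{-2}e^{-2f}\big(f_z^2+|f_{zz}|+|\partial_z\hat g|^2+|\partial_z^2\hat g|\big).
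\end{equation}
Below, $\omega\in\mathbb S^1$ is an angular coordinate, and $\approx$ means comparable up to constants.

\begin{proof}[Proof of Theorem \ref{examples} (ii)]
Since $p>7$, we can choose $b<\frac25$ and $\sigma<5$, close to these values, with
\begin{equation}\label{seven}
\sigma\big((p+1)b-2\big)>p-1 .
\end{equation}
On $\mathbb S^2\times[1,\infty)$ put
\[
\hat g_z=d\vartheta^2+\phi^2d\omega^2,\qquad\phi=(\e/\varrho)^{1/5}\sin\vartheta,\qquad\varrho=(\e^2+\sin^2\vartheta)^{1/2},
\]
where $\e=\e(z)\in(0,\frac14]$ equals $z^{-\sigma}$ for large $z$. With $q=\varrho^{-2}\sin^2\vartheta$ we compute
\[
\hat K=1-\frac q5+\frac{\cos^2\vartheta}{\varrho^2}\Big(\frac35-\frac{11q}{25}\Big)\ge\frac4{25\varrho^2}.
\]

Let $L$ be smooth, with $0\le\varrho L'(\varrho)\le1$, $L=0$ for $\varrho\ge\frac12$, and $L-\log\varrho$ constant for small $\varrho$. Put $f=b_\pm(z)L(\varrho)$ on the northern and southern hemispheres, where $0\le b_\pm\le b$ are smooth. For large $z$, let $b_+$ be $6$-periodic in $\log z$, equal to $b$ for $\log z\in[0,4]$ and to $0$ for $\log z\in[\frac92,\frac{11}2]$. Let $b_-$ be its translate by $3$ in $\log z$. Near $z=1$, let $b_\pm=0$ and let $\e$ be constant.

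We have $|\hat\Na f|\le b/\varrho$ and $\varrho^2\le Ce^{4f}$, and the $z$-derivatives in \eqref{scalar} are bounded. So $R_M>0$ for large $\Lambda$. Near $z=1$ the metric is the product of an interval and a positively curved sphere. It can therefore be capped off by a ball of positive scalar curvature (deform the sphere to a round one and attach a cap, as in \cite{GL}).

The metric is complete. Indeed, $f\le0$, so $\vartheta$ is $1$-Lipschitz. Where $b_-=0$ we have $f=0$ unless $\vartheta<\pi/6$. Where $b_+=0$ we have $f=0$ unless $\vartheta>5\pi/6$. So a curve crossing a whole period either crosses a slab within $\{f=0\}$, or passes between the two polar caps. In both cases its length is bounded below.

Let $\varphi$ have compact support and $p$-energy $E$. Put $Z=e^{3k}$ with $k$ large. Let $m_k(\vartheta)$ be the average of $\varphi$ over $z\in[Z,eZ]$ and $\omega\in\mathbb S^1$. On this slab, $|\varphi_\vartheta|^p$ enters the energy with weight
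\[
\Lambda e^{(p-1)f}\phi\ge C^{-1}Z^{-\sigma/5}(\sin\vartheta)^{(p-1)b+1}.
\]
As $b+\frac1{p-1}<1$, H\"older's inequality gives
\[
(\mathrm{osc}\,m_k)^p\le CEZ^{\sigma/5-1}.
\]
One of $b_\pm$ equals $b$ on the whole of $[Z,e^4Z]$. Consider the points whose $\vartheta$-distance from the corresponding pole lies between $Z^{-\sigma}$ and $2Z^{-\sigma}$. There $|\varphi_z|^p$ enters the energy with weight $\approx e^{-(p+1)f}\phi\approx Z^{\sigma((p+1)b-1)}$. So for some $\vartheta$,
\[
|m_k(\vartheta)-m_{k+1}(\vartheta)|^p\le CEZ^{p-1-\sigma((p+1)b-2)}.
\]
Both powers of $Z$ are negative, by $\sigma<5$ and \eqref{seven}. Summing over $k\ge k_0$ gives $|m_{k_0}|\le CE^{1/p}$. So the metric is $p$-nonparabolic.

The minimal Green function has finite $p$-energy, and its range $I$ is bounded. If {\bf (c)} held, Lemma \ref{pole} would give $F\le4\pi c^2t^2$, and so $w\in L^3$. Then $w^{p-1}\le w^3+w^p$ would be integrable. Testing the equation with $\eta_L$ would give $1\le L^{-1}\int w^{p-1}\to0$, which is absurd.
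\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} (iii)]
For small $\delta>0$, put
\[
m=\tfrac12+\delta,\qquad b=\tfrac12-\tfrac\delta4,\qquad b_1=\tfrac12-2\delta^2 .
\]
Then $b<b_1$ and $b_1^2<m(1-m)$. On $\R^2$ let $\hat g=dr^2+r^2\varrho^{-2m}d\omega^2$, where $\varrho=\sqrt{1+r^2}$. Then
\[
\hat K=\varrho^{-2}\big(3m-(2m+m^2)r^2\varrho^{-2}\big)\ge m(1-m)\varrho^{-2}.
\]
Let $\lambda(z)\ge0$ be smooth, with $\lambda=0$ for $z\ge0$ and $\lambda=|z|^{2/\delta}$ for $z\le-1$. In \eqref{ansatz} take
\[
f=b_1\log\varrho-\tfrac12(b_1-b)\log(\varrho^2+\lambda^2).
\]
We have $0\le f_r\le b_1/\varrho$ and
\[
f_z^2+|f_{zz}|\le C(\varrho^2+\lambda^2)^{2b-1}\le Ce^{4f}\varrho^{-2}.
\]
So $R_M>0$ for large $\Lambda$.

The metric is complete, since $C^{-1}(1+|z|)^{-1/2}\le e^f\le\varrho^b$. In the tube $\{r\le1,\ z\le-1\}$, the term $|\varphi_z|^p$ enters the energy with weight $\approx|z|^{(p+1)(\frac12-4\delta)}$. As $p<3$, this exponent exceeds $p-1$ for small $\delta$. By H\"older's inequality the metric is $p$-nonparabolic.

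On $\{z>0\}$ we have $g=\varrho^{2b}ds^2+\varrho^{-2b}\hat g$, where $s=\Lambda z$. Put $\alpha=9\delta/8$. For $\tau>0$, define
\[
v=1+s^{-1/10}-E-\tau s,\qquad E=s^{-11/5}\varrho^\alpha .
\]
For large $s$ we have $\Na v\ne0$. Write $P=\varrho^{-b}v_s$, $Q=\varrho^bv_r$, $\kappa=Q^2/(P^2+Q^2)$ and $\ell=r/\varrho^2$. Then
\[
\begin{split}
|\Na v|^{2-p}\Delta_pv={}&\big(1+(p-2)(1-\kappa)\big)\varrho^{-2b}v_{ss}+2(p-2)\tfrac{PQ}{P^2+Q^2}v_{sr}\\
&+\varrho^{2b}\big(1+(p-2)\kappa\big)v_{rr}\\
&+\varrho^{2b}\big(r^{-1}+(b-m)\ell+(p-2)(2\kappa-1)b\ell\big)v_r .
\end{split}
\]
On $\{v>0,\ s\ge1\}$ we have $E\le2$, so $\varrho^{1-2b}\le Cs^{44/45}$. Therefore
\[
|\Na v|^{2-p}\Delta_pv\ge\tfrac1{10}s^{-21/10}\varrho^{-2b}+\alpha E\varrho^{2b-2}\big(\Theta-Cs^{-1/45}\big),
\]
where $\Theta$ is bounded and, as $r\to\infty$,
\[
\Theta=m-b-\alpha+(p-2)\big(\kappa(1-b-\alpha)+(1-\kappa)b\big)+O(r^{-2})\ge\tfrac\delta8+O(r^{-2}).
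\]
For bounded $r$, the term containing $s^{-21/10}$ dominates, because $E=O(s^{-11/5})$. Hence $v$ is $p$-subharmonic on the bounded set $\{v>0,\ s>s_0\}$, with $s_0$ independent of $\tau$.

Choose $\e>0$, independent of $\tau$, with $G\ge\e v$ on $\{s=s_0\}$. By comparison, $G\ge\e v$ for $s\ge s_0$. Letting $\tau\to0$ gives $G\ge\e$ on the ray $\{r=0,\ s\ge s_0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMO} Agostiniani, V.; Mantegazza, C.; Mazzieri, L.; Oronzio, F., {\sl Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} Agostiniani, V.; Mazzieri, L.; Oronzio, F., {\sl A Green's function proof of the positive mass theorem}, arXiv:2108.08402.

\bibitem{BFM} Benatti, L.; Fogagnolo, M.; Mazzieri, L., {\sl Nonlinear isocapacitary concepts of mass in 3-manifolds with nonnegative scalar curvature}, arXiv:2305.01453.

\bibitem{BPP} Benatti, L.; Pluda, A.; Pozzetta, M., {\sl Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

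\bibitem{CCLT} Chan, P.-Y.; Chu, J.; Lee, M.-C.; Tsang, T.-Y., {\sl Monotonicity of the $p$-Green functions}, arXiv:2202.13832.

\bibitem{Colding} Colding, T. H., {\sl New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

\bibitem{CM} Colding, T. H.; Minicozzi, W. P., II, {\sl Gradient estimates for scalar curvature}, arXiv:2501.17947.

\bibitem{Gromov} Gromov, M., {\sl Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{GL} Gromov, M.; Lawson, H. B., {\sl The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{HMT} Hirsch, S.; Miao, P.; Tam, L.-F., {\sl Monotone quantities of $p$-harmonic functions and their applications}, arXiv:2211.06939.

\bibitem{Holopainen} Holopainen, I., {\sl Volume growth, Green's functions, and parabolicity of ends}, Duke Math. J. 97 (1999), 319--346.

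\bibitem{KX} Kazaras, D.; Xu, K., {\sl Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.

\bibitem{KV} Kichenassamy, S.; V\'eron, L., {\sl Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem{Lieberman88} Lieberman, G. M., {\sl Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Lieberman91} Lieberman, G. M., {\sl The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991), 311--361.

\bibitem{MRS} Mari, L.; Rigoli, M.; Setti, A. G., {\sl On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, arXiv:1905.00216.

\bibitem{MY} Mazurowski, L.; Yao, X., {\sl Monotone quantities for $p$-harmonic functions and the sharp $p$-Penrose inequality}, arXiv:2305.19784.

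\bibitem{MW21} Munteanu, O.; Wang, J., {\sl Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

\bibitem{MW26} Munteanu, O.; Wang, J., {\sl Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem{Oronzio} Oronzio, F., {\sl Area, volume and capacity in non-compact 3-manifolds with non-negative scalar curvature}, arXiv:2504.04093.

\bibitem{Stern} Stern, D., {\sl Scalar curvature and harmonic maps to $S^1$}, arXiv:1908.09754.

\bibitem{Tolksdorf} Tolksdorf, P., {\sl Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{XYZ} Xia, C.; Yin, J.; Zhou, X., {\sl New monotonicity for $p$-capacitary functions in 3-manifolds with nonnegative scalar curvature}, Adv. Math. 440 (2024).

\bibitem{YanZhu} Yan, Z.; Zhu, X., {\sl Topology of 3-manifolds with nonnegative scalar curvature and positive harmonic functions}, arXiv:2604.08285.

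\bibitem{YouZhang} You, J.; Zhang, H., {\sl Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\bibitem{Zhu} Zhu, J., {\sl Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

\end{thebibliography}
\end{document}
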